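\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=magenta,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Gsf}{\mathsf{G}}
\newcommand{\Nsf}{\mathsf{N}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Rigidity of hyperconvex groups]{An elementary proof of a rigidity theorem for complex Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canary, Zhang and Zimmer showed that a $(d-k)$-hyperconvex subgroup of $\PSL(d,\Cb)$ has
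$\alpha_k$-critical exponent $2$ exactly when it is virtually isomorphic to a uniform lattice in
$\PSL(2,\Cb)$, and that a strongly irreducible such group comes from an irreducible representation of
$\PSL(2,\Cb)$. We give a short proof of both results, starting from the basic properties of Anosov limit
maps. It uses no Patterson--Sullivan measures, Hausdorff measures or quasiconformal maps, and it
needs only irreducibility in place of strong irreducibility.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the $(d-k)$-hyperconvex subgroups of $\PSL(d,\Cb)$, a class of Anosov groups
studied by Pozzetti--Sambarino--Wienhard \cite{PSW} and Farre--Pozzetti--Viaggi \cite{FPV}. The definition is
recalled in Section~\ref{sec:anosov}. Write $\sigma_1(\gamma)\ge\dots\ge\sigma_d(\gamma)$ for the
singular values of $\gamma$. The \emph{$\alpha_k$-critical exponent} of $\Gamma$ is
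\[
\delta^{\alpha_k}(\Gamma):=\inf\Big\{s>0:\sum_{\gamma\in\Gamma}e^{-s\alpha(\gamma)}<\infty\Big\},
\quad\text{where}\quad \alpha(\gamma):=\log\frac{\sigma_k(\gamma)}{\sigma_{k+1}(\gamma)}.
\]
For hyperconvex groups it is at most $2$ \cite{PSW,FPV}. Canary--Zhang--Zimmer
\cite[Thm.\ 1.1 and 1.2]{CZZ} determined the case of equality. Our purpose is to give a simpler proof
of their two theorems. The upper bound is obtained along the way.

\begin{theorem}\label{thm:lattice}
Every $(d-k)$-hyperconvex subgroup $\Gamma\subset\PSL(d,\Cb)$ satisfies $\delta^{\alpha_k}(\Gamma)\le2$.
Equality holds if and only if $\Gamma$ is virtually isomorphic to a uniform lattice in $\PSL(2,\Cb)$.
\end{theorem}

Here two groups are \emph{virtually isomorphic} if they become isomorphic after passing to finite index
subgroups and dividing by finite normal subgroups. The second theorem is stated in \cite{CZZ} for
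strongly irreducible groups. We only assume that $\Gamma$ preserves no proper non-zero subspace of $\Cb^d$.

\begin{theorem}\label{thm:rigidity}
Let $\Gamma\subset\PSL(d,\Cb)$ be an irreducible $(d-k)$-hyperconvex subgroup with
$\delta^{\alpha_k}(\Gamma)=2$. Then $\Gamma=\tau(\Gamma')$ for some uniform lattice
$\Gamma'\subset\PSL(2,\Cb)$ and some irreducible holomorphic representation
$\tau:\PSL(2,\Cb)\to\PSL(d,\Cb)$.
\end{theorem}

\subsection*{The context}
When $d=2$, Theorem~\ref{thm:lattice} goes back to Sullivan \cite{sullivan} and Tukia \cite{tukia}.
The proof for general $d$ in \cite{CZZ} reduces to $k=1$ by taking an exterior power. It then shows that
the Patterson--Sullivan measure is Ahlfors regular, using an action on a properly convex domain and
shadow estimates from earlier papers. This is combined with the dimension formula of \cite{PSW} and
two theorems of \cite{FPV}. The first says that the limit set has two-dimensional Hausdorff measure zero
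unless it is a sphere. The second, which rests on Sullivan's theorem on uniformly quasiconformal groups,
says that $\Gamma$ is virtually Kleinian. Theorem~\ref{thm:rigidity} is deduced in \cite{CZZ} from the
$\mathcal C^1$-regularity theorem of \cite{PSW}, Chow's theorem, and an analysis of the simple factors of
the real Zariski closure of $\Gamma$.

We quote none of these results. From the theory of hyperbolic groups and Anosov subgroups we take only the
standard facts listed in Section~\ref{sec:background}. We do not recover the Ahlfors regularity theorem of
\cite{CZZ}, which is of independent interest.

\subsection*{Outline of proofs}
To each $z\in\partial\Gamma$ one attaches a Euclidean plane $A_z\cong\Cb$ and an injection
$p_z:\partial\Gamma-\{z\}\to A_z$. The group permutes these planes by similarities. There are two cases.

If some $p_z$ is not onto, then $\Gamma$ acts properly discontinuously on the set of omitted points.
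Adding up the areas of the translates of a compact set gives $\sum e^{-2\alpha(\gamma)}<\infty$, and
submultiplicativity improves this to $\delta^{\alpha_k}(\Gamma)<2$.

If every $p_z$ is onto, we use these maps as charts. A rescaling argument shows that the limit map has a
complex derivative in each chart. So $\partial\Gamma$ is the Riemann sphere, $\Gamma$ acts on it as a uniform
lattice, and the limit map is rational. In the irreducible case, the symmetry group of the limit map is
the graph of the required representation $\tau$.

Several of these ideas have earlier sources. The maps $p_z$ are the tangent projections of \cite{FPV},
which build on \cite{PSW} and on Beyrer--Pozzetti \cite{BP}. Lemma~\ref{lem:proper} is a form of the
continuity statement proved in \cite{FPV}, and the omitted points are viewed as a domain of discontinuity
in \cite{FPV,FPV2}. The area argument is Poincar\'e's \cite{poincare}, and pairing it with divergence at
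the critical exponent is a familiar device for Kleinian groups. Such divergence is known for hyperbolic
groups \cite{coornaert} and for Anosov groups \cite{sambarino}; we include the usual submultiplicativity
argument. Lemma~\ref{lem:derivative} is a variant of \cite[Thm.\ B]{PSW}. The idea of proving that the limit
set is a complex curve and then using its algebraicity comes from \cite{CZZ}, where the appeal to Chow's
theorem is credited to Sambarino. The simplification here has three parts: we run the area argument in the
bundle of planes $A_z$, we read off the lattice from the charts $p_z$, and we replace the study of simple
factors by Clifford's argument \cite{clifford} on normal subgroups.

\section{Background}\label{sec:background}

We write $s_n\lesssim t_n$ if $s_n\le Ct_n$ for some $C$ and all large $n$, and $s_n\asymp t_n$ if also
$t_n\lesssim s_n$. To prove such an estimate, it is enough to prove it along some subsequence of any given
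subsequence.

\subsection{Hyperbolic groups}
Let $\Gamma$ be a non-elementary word hyperbolic group, with word length $\abs{\cdot}$ and Gromov boundary
$X$. The space $\Gamma\cup X$ is compact and metrizable. The notation $\gamma_n\to a$ always means convergence to a
point $a\in X$. Let $X^{(2)}$ and $X^{(3)}$ be the spaces of ordered pairs and triples of distinct points of $X$.
We use the following facts, see \cite{GH,bowditch}.
\begin{enumerate}
\item[(H1)] $X$ is infinite and $\Gamma$ acts minimally on it. Up to homeomorphism, $X$ depends only on
the virtual isomorphism class of $\Gamma$.
\item[(H2)] If $\gamma_n\to a$ and $\gamma_n^{-1}\to b$, then $\gamma_nu_n\to a$ for every sequence
$u_n$ in $\Gamma\cup X$ that converges to a point other than $b$.
\item[(H3)] The action of $\Gamma$ on $X^{(3)}$ is properly discontinuous and cocompact.
\item[(H4)] If $g_n^{-1}$ and $h_n$ converge to the same point of $X$, then
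$\abs{g_n}+\abs{h_n}-\abs{g_nh_n}\to\infty$.
\end{enumerate}

\begin{lemma}\label{lem:zoom}
Suppose that $(x_n,y_n,z_n)\in X^{(3)}$ converges to $(x,x,z)$, where $x\ne z$. After passing to a
subsequence, there are $\gamma_n\in\Gamma$ and $(x',y',z')\in X^{(3)}$ such that
\[
\gamma_n^{-1}(x_n,y_n,z_n)\to(x',y',z'),\qquad\gamma_n\to x,\qquad\gamma_n^{-1}\to z'.
\]
\end{lemma}

\begin{proof}
The first limit can be arranged by (H3). Since $x'\ne y'$, the sequence $\gamma_n$ has no constant
subsequence, so we may assume that $\gamma_n\to a$ and $\gamma_n^{-1}\to b$. If $a\ne x$, then (H2) gives
$x'=b=y'$, which is false. So $a=x\ne z$, and (H2) gives $z'=b$.
\end{proof}

\subsection{Anosov and hyperconvex groups}\label{sec:anosov}
We give $\Cb^d$ its standard Hermitian product and represent elements of $\PSL(d,\Cb)$ by lifts to
$\SL(d,\Cb)$. Recall that $\sigma_j(g^{-1})=1/\sigma_{d+1-j}(g)$. If $\sigma_j(g)>\sigma_{j+1}(g)$, let
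$U_j(g)$ be the sum of the eigenspaces of $gg^*$ for its $j$ largest eigenvalues. Fix $1\le k\le d-1$ and set
\[
m:=d-k,\qquad\theta:=\{k-1,k,k+1,m-1,m,m+1\}\cap\{1,\dots,d-1\}.
\]

A subgroup $\Gamma\subset\PSL(d,\Cb)$ is \emph{$\mathsf P_\theta$-Anosov} if it is finitely generated and
there are $c,C>0$ with
\begin{equation}\label{eq:anosov}
\log\frac{\sigma_j(\gamma)}{\sigma_{j+1}(\gamma)}\ge c\abs{\gamma}-C
\quad\text{for all }\gamma\in\Gamma\text{ and }j\in\theta.
\end{equation}
This is equivalent to the other usual definitions, including the one in \cite{CZZ}. Such a group is word
hyperbolic, and there is a continuous equivariant \emph{limit map}, sending $x\in X$ to a flag
$(x^j)_{j\in\theta}$ with $\dim x^j=j$, such that for all $j\in\theta$:
\begin{enumerate}
\item[(L1)] $x^j\oplus z^{d-j}=\Cb^d$ whenever $x\ne z$;
\item[(L2)] $U_j(\gamma_n)\to a^j$ whenever $\gamma_n\to a$.
\end{enumerate}
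See \cite{KLP,BPS,GGKW} for these facts. We set $x^0:=0$ and $x^d:=\Cb^d$. A $\mathsf P_\theta$-Anosov group is
\emph{$(d-k)$-hyperconvex} if
\begin{equation}\label{eq:hyperconvex}
(x^k\cap z^{m+1})+z^{m-1}\ne(y^k\cap z^{m+1})+z^{m-1}\quad\text{for all }(x,y,z)\in X^{(3)}.
\end{equation}
Both sides are $m$-planes containing $z^{m-1}$, so it is the same to ask that they intersect in $z^{m-1}$.

A finite or virtually cyclic Anosov group has critical exponent $0$ by \eqref{eq:anosov}, and it is not
virtually isomorphic to a lattice in $\PSL(2,\Cb)$. Both theorems hold trivially for these groups.
\emph{From now on, $\Gamma$ is a non-elementary $(d-k)$-hyperconvex group.}

Let $J_j(\gamma,x):=\norm{\gamma v_1\wedge\dots\wedge\gamma v_j}/\norm{v_1\wedge\dots\wedge v_j}$, where
$v_1,\dots,v_j$ is a basis of $x^j$, and let $J_0:=1$. We need one standard estimate.

\begin{lemma}\label{lem:linear}
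Suppose that $\gamma_n^{-1}\to b$ and that $x_n\to x\ne b$ in $X$. For $j\in\theta\cup\{d\}$:
\begin{enumerate}
\item $\norm{\gamma_nv}\gtrsim\sigma_j(\gamma_n)\norm{v}$, uniformly in $v\in x_n^j$;
\item $J_j(\gamma_n,x_n)\asymp\sigma_1(\gamma_n)\cdots\sigma_j(\gamma_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $j=d$ and the upper bound in (2) hold for all matrices. Let $j\in\theta$, and let $\pi_n$ be the
orthogonal projection with kernel $U_{d-j}(\gamma_n^{-1})$. By (L1) and (L2), $\norm{\pi_nv}\gtrsim\norm v$
on $x_n^j$. By the singular value decomposition, $\gamma_n\pi_nv$ is the orthogonal projection of $\gamma_nv$
to $U_j(\gamma_n)$, and the singular values of $\gamma_n$ on the image of $\pi_n$ are
$\sigma_1(\gamma_n),\dots,\sigma_j(\gamma_n)$. Orthogonal projections do not increase lengths or volumes,
so both lower bounds follow.
\end{proof}

\section{Tangent projections}

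For $z\in X$, let
\[
A_z:=\{F\in\Gr_m(\Cb^d):z^{m-1}\subset F\subset z^{m+1},\ F\ne z^m\}.
\]
Choose unit vectors $e\in z^{m+1}$ orthogonal to $z^m$ and $f\in z^m$ orthogonal to $z^{m-1}$. Each element of
$A_z$ equals $z^{m-1}+\Cb(e+\zeta f)$ for a unique $\zeta\in\Cb$, and we use $\zeta$ to identify $A_z$ with $\Cb$.
Another choice of $e$ and $f$ changes $\zeta$ by a rotation, so distance and area in $A_z$ are well defined.
Locally in $z$, the vectors $e$ and $f$ can be chosen continuously. Thus $A:=\bigsqcup_zA_z$ is a locally
trivial bundle over $X$, and a subset of $A$ is relatively compact if and only if $\abs\zeta$ is bounded on it.

The group $\Gamma$ acts on $A$. Let $e',f'$ be the vectors chosen at $\gamma z$. Modulo $(\gamma z)^{m-1}$ we
can write $\gamma e=\lambda e'+\nu f'$ and $\gamma f=\mu f'$. Then $\gamma:A_z\to A_{\gamma z}$ is the complex
affine map $\zeta\mapsto(\mu\zeta+\nu)/\lambda$. It multiplies distances by
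\[
r(\gamma,z):=\abs{\frac\mu\lambda}=\frac{J_m(\gamma,z)^2}{J_{m-1}(\gamma,z)\,J_{m+1}(\gamma,z)},
\]
and $r(gh,z)=r(g,hz)\,r(h,z)$.

\begin{lemma}\label{lem:ratio}
If $\gamma_n\to a$ and $z_n\to z\ne a$, then $r(\gamma_n^{-1},z_n)\asymp e^{\alpha(\gamma_n)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:linear}(2), $r(\gamma_n^{-1},z_n)\asymp\sigma_m(\gamma_n^{-1})/\sigma_{m+1}(\gamma_n^{-1})
=\sigma_k(\gamma_n)/\sigma_{k+1}(\gamma_n)$.
\end{proof}

If $x\ne z$, then $x^k\cap z^{m+1}$ is a line not contained in $z^m$, by (L1). So we can define the
\emph{tangent projection}
\[
p_z:X-\{z\}\to A_z,\qquad p_z(x):=(x^k\cap z^{m+1})+z^{m-1}.
\]
If $\omega\in\wedge^k\Cb^d$ and $\eta\in\wedge^{m-1}\Cb^d$ represent $x^k$ and $z^{m-1}$, then in coordinates
\begin{equation}\label{eq:formula}
p_z(x)=-\frac{e\wedge\omega\wedge\eta}{f\wedge\omega\wedge\eta}.
\end{equation}
The map $p:X^{(2)}\to A$ given by $(x,z)\mapsto p_z(x)$ is continuous and equivariant. Hyperconvexity says
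precisely that it is injective.

\begin{lemma}\label{lem:proper}
The map $p$ is proper. Hence it is a homeomorphism onto a closed subset of $A$.
\end{lemma}

\begin{proof}
If not, there are $(x_n,z_n)\in X^{(2)}$ converging to some $(z,z)$ with $p_{z_n}(x_n)$ bounded. Fix
$y\ne z$. Lemma~\ref{lem:zoom} gives, along a subsequence, elements $\gamma_n$ such that
$(x_n',z_n',y_n'):=\gamma_n^{-1}(x_n,z_n,y)$ converges to some $(x',z',y')\in X^{(3)}$ and
$\gamma_n^{-1}\to y'$. By Lemma~\ref{lem:ratio} and the injectivity of $p$,
\[
\abs{p_{z_n}(x_n)-p_{z_n}(y)}=r(\gamma_n,z_n')\abs{p_{z_n'}(x_n')-p_{z_n'}(y_n')}
\asymp e^{\alpha(\gamma_n^{-1})}\to\infty.
\]
This is impossible, since $p_{z_n}(y)$ converges.
\end{proof}

\section{The area argument}

This section treats the first of the two cases.

\begin{theorem}\label{thm:gap}
If $p_z$ fails to be surjective for some $z\in X$, then $\delta^{\alpha_k}(\Gamma)<2$.
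\end{theorem}

It follows at once from the next two lemmas.

\begin{lemma}\label{lem:area}
If some $p_z$ is not surjective, then $\sum_{\gamma\in\Gamma}e^{-2\alpha(\gamma)}<\infty$.
\end{lemma}

\begin{lemma}\label{lem:open}
If $\sum_{\gamma\in\Gamma}e^{-2\alpha(\gamma)}<\infty$, then $\delta^{\alpha_k}(\Gamma)<2$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:area}}
The set $\Omega:=A-p(X^{(2)})$ is non-empty and $\Gamma$-invariant, and it is open by Lemma~\ref{lem:proper}.
Its projection to $X$ is open and invariant, so it is all of $X$ by (H1). Since $X$ is compact, there are a
compact set $K\subset\Omega$ and $\epsilon>0$ such that $K\cap A_w$ has area at least $\epsilon$ for every
$w\in X$.

\medskip
\textbf{Claim 1:} The number $M$ of elements $\gamma\in\Gamma$ with $\gamma K\cap K\ne\emptyset$ is finite.

\medskip
\emph{Proof of Claim 1:} For $\zeta\in A_w$, let $D(\zeta)$ be the distance in $A_w$ from $\zeta$ to the image
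of $p_w$. Then $D(\gamma\zeta)=r(\gamma,w)D(\zeta)$. On $K$, the function $D$ is bounded away from zero because
$\Omega$ is open, and it is bounded above because $p$ is continuous.

Suppose that there are distinct $\gamma_n$ and points $\zeta_n\in K\cap A_{w_n}$ with $\gamma_n\zeta_n\in K$.
Then $r(\gamma_n,w_n)\asymp1$. We may assume that $w_n\to w$. Fix distinct points $x,y\ne w$. The points
$p_{w_n}(x)$ and $p_{w_n}(y)$ stay a bounded distance from $\zeta_n$, and the distance between them is bounded
away from zero. So their images under $\gamma_n$ stay a bounded distance from $\gamma_n\zeta_n\in K$, and the
distance between these images is also bounded away from zero. Along a subsequence, the images therefore converge to two distinct points
of one fiber of $A$. By Lemma~\ref{lem:proper}, $\gamma_n(x,y,w_n)$ then converges in $X^{(3)}$. So does
$(x,y,w_n)$, and this contradicts (H3). \hfill$\blacktriangleleft$

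\medskip
Now fix $z\in X$ and a closed set $Y\subset\Gamma\cup X$ with $z\notin Y$. Let
\[
K_\gamma:=\gamma K\cap A_z=\gamma\big(K\cap A_{\gamma^{-1}z}\big).
\]
This set has area at least $\epsilon\,r(\gamma^{-1},z)^{-2}$. By Claim 1, each point of $A_z$ lies in $K_\gamma$
for at most $M$ elements $\gamma$.

\medskip
\textbf{Claim 2:} There is $R>0$ such that, for all $\gamma\in\Gamma\cap Y$, we have
$r(\gamma^{-1},z)\le Re^{\alpha(\gamma)}$ and $K_\gamma\subset\{\abs\zeta\le R\}$.

\medskip
\emph{Proof of Claim 2:} It suffices to check both bounds along sequences in $\Gamma\cap Y$ with
$\gamma_n\to a$ and $\gamma_n^{-1}\to b$. Since $a\ne z$, the first bound follows from Lemma~\ref{lem:ratio},
and $w_n:=\gamma_n^{-1}z\to b$ by (H2). Fix $x\ne b$. Then $K\cap A_{w_n}$ stays within a bounded distance of
$p_{w_n}(x)$. The map $\gamma_n:A_{w_n}\to A_z$ multiplies distances by $r(\gamma_n^{-1},z)^{-1}\to0$. So
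$K_{\gamma_n}$ stays within a bounded distance of $p_z(\gamma_nx)$, which converges to $p_z(a)$.
\hfill$\blacktriangleleft$

\medskip
Adding areas in $A_z$, we obtain
\[
\epsilon R^{-2}\sum_{\gamma\in\Gamma\cap Y}e^{-2\alpha(\gamma)}
\le\sum_{\gamma\in\Gamma\cap Y}\operatorname{Area}(K_\gamma)\le M\pi R^2.
\]
Two such sets $Y$ cover $\Gamma$: take the complements of disjoint open neighborhoods of two points of $X$. \qed

\subsection{Proof of Lemma~\ref{lem:open}}
We first show that there is $C>0$ such that
\begin{equation}\label{eq:additive}
\alpha(gh)\ge\alpha(g)+\alpha(h)-C\quad\text{whenever}\quad\abs{gh}=\abs g+\abs h.
\end{equation}
Otherwise there are such pairs $(g_n,h_n)$ with $\alpha(g_n)+\alpha(h_n)-\alpha(g_nh_n)\to\infty$. Multiplying
on either side by a fixed matrix changes $\alpha$ by a bounded amount, so neither $g_n$ nor $h_n$ has a constant
subsequence. We may then assume that $g_n\to a$, $g_n^{-1}\to b$ and $h_n\to b'$. By (H4), $b\ne b'$. Fix $z\ne a$.
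By (H2), $g_nh_n\to a$ and $g_n^{-1}z\to b$. Three applications of Lemma~\ref{lem:ratio} give the contradiction
\[
e^{\alpha(g_nh_n)}\asymp r(h_n^{-1}g_n^{-1},z)=r(h_n^{-1},g_n^{-1}z)\,r(g_n^{-1},z)
\asymp e^{\alpha(h_n)+\alpha(g_n)}.
\]

For $s>0$, let $S_n(s):=\sum_{\abs\gamma=n}e^{-s\alpha(\gamma)}$. By \eqref{eq:additive},
$S_{n+\ell}(s)\le e^{sC}S_n(s)S_\ell(s)$. Since $S_n(2)\to0$, we can fix $n\ge1$ with $e^{2C}S_n(2)<1$. This is a
finite sum, so $t:=e^{sC}S_n(s)<1$ for some $s\in(0,2)$. Then $S_{jn+\ell}(s)\le t^jS_\ell(s)$ for all
$j,\ell\ge0$. Hence $\sum_\ell S_\ell(s)<\infty$, and $\delta^{\alpha_k}(\Gamma)\le s<2$. \qed

\section{Rigidity}

We turn to the second case. Write $\xi:X\to\Gr_k(\Cb^d)$ for the map $\xi(x)=x^k$, and recall that the tangent
space of $\Gr_k(\Cb^d)$ at $x^k$ is $\Hom(x^k,\Cb^d/x^k)$.

\begin{theorem}\label{thm:sphere}
Suppose that every $p_z$ is surjective. Then $X$ can be identified with $\CP$ so that:
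\begin{enumerate}
\item $\xi$ is holomorphic, and its derivative at $x$, in any local coordinate, is an element of
$\Hom(x^k,\Cb^d/x^k)$ with kernel $x^{k-1}$;
\item $\Gamma$ acts through a homomorphism $q:\Gamma\to\PSL(2,\Cb)$ whose kernel is finite and whose image is a
uniform lattice.
\end{enumerate}
Moreover, $\delta^{\alpha_k}(\Gamma)=2$.
\end{theorem}

The key point is the following lemma, which we prove at the end of the section. For $x\ne z$, taking graphs
identifies $\Hom(x^k,z^m)$ with the open set of $k$-planes transverse to $z^m$.

\begin{lemma}\label{lem:derivative}
Fix $x\ne z$ in $X$ and a coordinate on $A_z$. There is $T\in\Hom(x^k,z^m)$ with kernel $x^{k-1}$ and the
following property. If $y_n\to x$ in $X-\{x,z\}$ and $L_n\in\Hom(x^k,z^m)$ has graph $y_n^k$, then
\[
\frac{L_n}{p_z(y_n)-p_z(x)}\to T.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
By Lemma~\ref{lem:proper}, each $p_z:X-\{z\}\to\Cb$ is a homeomorphism. By Lemma~\ref{lem:derivative},
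$\xi\circ p_z^{-1}$ is complex differentiable at every point, hence holomorphic, and its derivative is as in (1).
By \eqref{eq:formula}, $p_w(x)$ is a holomorphic function of $\xi(x)$. So the maps $p_w\circ p_z^{-1}$ are
holomorphic, and the $p_z$ form an atlas that makes $X$ a compact Riemann surface. By the removable singularity
theorem, each $p_z$ extends to a biholomorphism $X\to\CP$ that sends $z$ to $\infty$. We use one of them to
identify $X$ with $\CP$. This proves (1).

In the charts $p_z$ and $p_{\gamma z}$, an element $\gamma\in\Gamma$ is complex affine. So it acts on $X$ as a
M\"obius transformation $q(\gamma)$. Since $\PSL(2,\Cb)$ acts simply transitively on $X^{(3)}$, statement (2)
follows from (H3).

It remains to compute the exponent. Represent each $x\in\CP$ by a unit vector $\hat x\in\Cb^2$. Since $p_z$ is a
M\"obius transformation with its pole at $z$,
\[
\abs{p_z(x)-p_z(y)}=c(z)\,\frac{\abs{\hat x\wedge\hat y}}{\abs{\hat x\wedge\hat z}\abs{\hat y\wedge\hat z}}
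\]
for some $c(z)>0$. The function $c$ is continuous because $p$ is. Comparing this formula at $(x,y,z)$ and at
$\gamma(x,y,z)$ gives
\[
r(\gamma,z)=\frac{c(\gamma z)}{c(z)}\norm{q(\gamma)\hat z}^2.
\]
Given $\gamma_n\to a$, pass to a subsequence along which $q(\gamma_n)^{-1}/\norm{q(\gamma_n)}$ converges to a
matrix of norm one. Choose $z\ne a$ with $\hat z$ outside its kernel. By Lemma~\ref{lem:ratio},
$e^{\alpha(\gamma_n)}\asymp r(\gamma_n^{-1},z)\asymp\norm{q(\gamma_n)}^2$. Thus $\alpha(\gamma)$ differs by a
uniformly bounded amount from $2\log\norm{q(\gamma)}$, which is the distance that $q(\gamma)$ moves the standard
base point of $\mathbb H^3$. The orbits of a uniform lattice have the same exponential growth rate as the volume of balls in
$\mathbb H^3$, namely $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
By Theorems~\ref{thm:gap} and~\ref{thm:sphere}, either $\delta^{\alpha_k}(\Gamma)<2$, or
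$\delta^{\alpha_k}(\Gamma)=2$ and $\Gamma$ is virtually isomorphic to a uniform lattice. Conversely, suppose that
$\Gamma$ is virtually isomorphic to a uniform lattice. Then $X$ is a two-sphere by (H1), so each $p_z$ is a
continuous injection between planes. Its image is open by invariance of domain and closed by
Lemma~\ref{lem:proper}. Hence $p_z$ is surjective, and $\delta^{\alpha_k}(\Gamma)=2$ by
Theorem~\ref{thm:sphere}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
By Theorem~\ref{thm:gap}, every $p_z$ is surjective, so Theorem~\ref{thm:sphere} applies. Meromorphic functions
on $\CP$ are rational, so $\xi$ is a morphism of algebraic varieties. Therefore
\[
\Gsf:=\big\{(h,g)\in\PSL(2,\Cb)\times\PSL(d,\Cb):\xi(hx)=g\,\xi(x)\text{ for all }x\in\CP\big\}
\]
is a complex algebraic group. It contains $(q(\gamma),\gamma)$ for all $\gamma\in\Gamma$. Let $\pi_1$ and $\pi_2$
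be its two projections. The image of a homomorphism of complex algebraic groups is an algebraic subgroup
\cite[Cor.\ 1.4]{borel}. A proper algebraic subgroup of $\PSL(2,\Cb)$ has dimension at most two, so it is virtually
solvable and cannot contain the lattice $q(\Gamma)$. Thus $\pi_1$ is surjective.

\medskip
\textbf{Claim:} $\pi_1$ is injective.

\medskip
\emph{Proof of Claim:} Let $\Nsf$ be the group of all $g\in\SL(d,\Cb)$ with $g\circ\xi=\xi$. It is normalized by
$\Gamma$, and we must show that it consists of scalars. Each $g\in\Nsf$ fixes the derivative of $\xi$ at $x$, so it
preserves the kernel $x^{k-1}$ of this derivative. Hence $\Nsf$ acts on the line $x^k/x^{k-1}$ by a character
$\chi_x$. The number $\chi_x(g)$ is an eigenvalue of $g$ and depends continuously on $x$. Since $X$ is connected,
$\chi:=\chi_x$ does not depend on $x$. As $\chi_{\gamma x}(\gamma g\gamma^{-1})=\chi_x(g)$, the character $\chi$ is invariant
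under conjugation by $\Gamma$. So
\[
V:=\{v\in\Cb^d:gv=\chi(g)v\text{ for all }g\in\Nsf\}
\]
is $\Gamma$-invariant. The sum of all irreducible $\Nsf$-submodules of $\Cb^d$ is non-zero and $\Gamma$-invariant,
so it equals $\Cb^d$. Thus $\Nsf$ acts completely reducibly, and the subquotient $x^k/x^{k-1}$ is isomorphic to a
submodule. This means that $V\ne0$, and so $V=\Cb^d$. \hfill$\blacktriangleleft$

\medskip
It follows that $\pi_1$ is an isomorphism of complex Lie groups. The holomorphic representation
$\tau:=\pi_2\circ\pi_1^{-1}$ satisfies $\tau(q(\gamma))=\gamma$ for all $\gamma\in\Gamma$. So $\Gamma$ is the image
under $\tau$ of the uniform lattice $\Gamma':=q(\Gamma)$, and $\tau$ is irreducible because $\Gamma$ is.
\end{proof}

Only the derivative computation is left.

\begin{proof}[Proof of Lemma~\ref{lem:derivative}]
Let $e,f$ be the vectors that define the coordinate on $A_z$. By (L1), there are unique vectors
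$e_0\in x^k\cap z^{m+1}$ and $f_0\in x^{k+1}\cap z^m$ with $e_0-e\in z^m$ and $f_0-f\in z^{m-1}$, and we have
$x^k=x^{k-1}\oplus\Cb e_0$. Define $T$ by $T|_{x^{k-1}}=0$ and $Te_0=f_0$.

Let $t_n:=p_z(y_n)-p_z(x)$, and let $Q$ be the projection onto $z^{m-1}$ along $x^{k+1}$. The vector $e_0+L_ne_0$
spans $y_n^k\cap z^{m+1}$. So modulo $z^{m-1}$ we have $e_0=e+p_z(x)f$ and $e_0+L_ne_0=e+p_z(y_n)f$. Therefore
\[
L_ne_0=t_nf_0+QL_ne_0.
\]
It is now enough to prove that
\begin{equation}\label{eq:errors}
\norm{L_n|_{x^{k-1}}}=o(\abs{t_n})\qquad\text{and}\qquad\norm{QL_ne_0}=o(\abs{t_n}),
\end{equation}
and we are free to pass to subsequences.

By Lemma~\ref{lem:zoom}, we may choose $\gamma_n\to x$ such that $(x_n',y_n',z_n'):=\gamma_n^{-1}(x,y_n,z)$
converges to some $(x',y',z')\in X^{(3)}$ and $\gamma_n^{-1}\to z'$. Abbreviate $\sigma_j:=\sigma_j(\gamma_n)$. By
Lemma~\ref{lem:ratio} and the injectivity of $p$,
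\[
\abs{t_n}=r(\gamma_n^{-1},z)^{-1}\abs{p_{z_n'}(y_n')-p_{z_n'}(x_n')}\asymp\frac{\sigma_{k+1}}{\sigma_k}.
\]
The map $L_n':=\gamma_n^{-1}L_n\gamma_n:(x_n')^k\to(z_n')^m$ has graph $(y_n')^k$, and
$Q_n':=\gamma_n^{-1}Q\gamma_n$ is the projection onto $(z_n')^{m-1}$ along $(x_n')^{k+1}$. Both have bounded norm,
by (L1) for the limiting triple. Apply Lemma~\ref{lem:linear}(1) to $\gamma_n$ at $x_n'$ and to $\gamma_n^{-1}$
at $z$. For $j\in\theta$, this gives
\[
\norm{\gamma_n^{-1}v}\lesssim\frac{\norm v}{\sigma_j}\ \text{ for }v\in x^j,\qquad
\norm{\gamma_nu}\lesssim\sigma_{j+1}\norm u\ \text{ for }u\in(z_n')^{d-j}.
\]
Since $L_n=\gamma_nL_n'\gamma_n^{-1}$ and $QL_n=\gamma_nQ_n'L_n'\gamma_n^{-1}$, we conclude that
\[
\norm{L_n|_{x^{k-1}}}\lesssim\frac{\sigma_{k+1}}{\sigma_{k-1}}\asymp\frac{\sigma_k}{\sigma_{k-1}}\abs{t_n}
\qquad\text{and}\qquad
\norm{QL_ne_0}\lesssim\frac{\sigma_{k+2}}{\sigma_k}\asymp\frac{\sigma_{k+2}}{\sigma_{k+1}}\abs{t_n}.
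\]
Here the first estimate is needed only if $k\ge2$ and the second only if $k\le d-2$, since otherwise the
quantity in question is zero. Now \eqref{eq:errors} follows from \eqref{eq:anosov}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} J. Beyrer and M. B. Pozzetti, \emph{A collar lemma for partially hyperconvex surface group
representations}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem{BPS} J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov representations and dominated splittings},
J. Eur. Math. Soc. \textbf{21} (2019), 3343--3414.

\bibitem{borel} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{bowditch} B. Bowditch, \emph{Convergence groups and configuration spaces}, in Geometric group theory
down under, de Gruyter, 1999, 23--54.

\bibitem{CZZ} R. Canary, T. Zhang and A. Zimmer, \emph{A rigidity theorem for complex Kleinian groups},
arXiv preprint, November 2025.

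\bibitem{clifford} A. H. Clifford, \emph{Representations induced in an invariant subgroup}, Ann. of Math.
\textbf{38} (1937), 533--550.

\bibitem{coornaert} M. Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au
sens de Gromov}, Pacific J. Math. \textbf{159} (1993), 241--270.

\bibitem{FPV} J. Farre, M. B. Pozzetti and G. Viaggi, \emph{Topological and geometric restrictions on
hyperconvex representations}, arXiv:2403.13668.

\bibitem{FPV2} J. Farre, M. B. Pozzetti and G. Viaggi, \emph{Geometry of hyperconvex representations of
surface groups}, arXiv:2407.20071.

\bibitem{GH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov},
Birkh\"auser, 1990.

\bibitem{GGKW} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard, \emph{Anosov representations and proper
actions}, Geom. Topol. \textbf{21} (2017), 485--584.

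\bibitem{KLP} M. Kapovich, B. Leeb and J. Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and
Euclidean buildings}, Geom. Topol. \textbf{22} (2018), 3827--3923.

\bibitem{poincare} H. Poincar\'e, \emph{M\'emoire sur les fonctions fuchsiennes}, Acta Math. \textbf{1} (1882),
193--294.

\bibitem{PSW} M. B. Pozzetti, A. Sambarino and A. Wienhard, \emph{Conformality for a robust class of
non-conformal attractors}, J. Reine Angew. Math. \textbf{774} (2021), 1--51.

\bibitem{sambarino} A. Sambarino, \emph{A report on an ergodic dichotomy}, Ergodic Theory Dynam. Systems
\textbf{44} (2024), 236--289.

\bibitem{sullivan} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically
finite Kleinian groups}, Acta Math. \textbf{153} (1984), 259--277.

\bibitem{tukia} P. Tukia, \emph{The Hausdorff dimension of the limit set of a geometrically finite Kleinian
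group}, Acta Math. \textbf{152} (1984), 127--140.

\end{thebibliography}

\end{document}
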